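\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\sE{{\mathscr E}}
\def\sF{{\mathscr F}}
\def\sK{{\mathscr K}}
\def\sL{{\mathscr L}}
\def\sM{{\mathscr M}}
\def\sN{{\mathscr N}}
\def\sO{{\mathscr O}}
\def\sP{{\mathscr P}}
\def\sV{{\mathscr V}}
\def\cG{{\mathcal G}}
\def\cZ{{\mathcal Z}}
\def\fg{{\mathfrak g}}
\def\fm{{\mathfrak m}}
\def\tX{\widetilde{X}}
\def\Spec{\operatorname{Spec}}
\def\Pic{\operatorname{Pic}}
\def\Gr{\operatorname{Gr}}
\def\rk{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Smoothing limit linear series in the presence of excess dimension}
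\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a smoothing theorem for limit linear series on curves of
pseudocompact type in which the space of limit linear series may have any
dimension. An open subset whose boundary has dimension less than $\rho$
contains a $\rho$-dimensional family of series which smooth along any given
degeneration. Osserman's theorem is the case of open subsets of dimension
$\rho$. We then treat negative $\rho$. In characteristic $0$, for every curve
of compact type and every $\rho\geq -2$, each connected component of the space
of limit linear series contains a smoothable series. Finally, for
$2r<d\leq g-1$, we show that limit linear series detect the closure of the
Brill-Noether locus among curves of compact type if and only if $r\leq 1$ or
$\rho\geq -2$.
\end{abstract}

\maketitle

\section{Introduction}

The theory of limit linear series, created by Eisenbud and Harris \cite{EH86}
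for curves of compact type, rests on two results. A specialization theorem
produces a limit linear series from any degenerating family of $\fg^r_d$s, and
a smoothing theorem goes in the opposite direction. Osserman \cite{Oss14}
extended both to curves of pseudocompact type, that is, nodal curves whose dual
graph becomes a tree once parallel edges are identified. His smoothing theorem
\cite[Theorem 6.1]{Oss14} says that a limit linear series is the limit of
linear series in a given degeneration, provided that near it the space of limit
linear series has the expected dimension
$$\rho:=g-(r+1)(g-d+r).$$

This theorem has since been developed in several directions. Murray and
Osserman \cite{MO} added flatness and Cohen-Macaulayness to the conclusion,
Lieblich and Osserman \cite{LO} treated universal families of curves of compact
type, and He \cite{He} applied the theorem to metrized complexes. He and Zhang
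\cite{HZ1,HZ2} obtained smoothing criteria for certain curves and multidegrees
beyond pseudocompact type. Pencils are understood by other means; see Harris
and Mumford \cite{HM} and Luo and Manjunath \cite{LM}. In higher rank, however,
the general smoothing theorems known to us all require a space of limit linear
series to have the expected dimension. This often fails on special curves, and
it can be hard to check when it holds. As a result, a limit $\fg^r_d$ on a
curve is in general known only to be necessary for the curve to lie in the
closure of the Brill-Noether locus $\mathcal{M}^r_{g,d}$.

The purpose of this paper is to prove smoothing theorems which allow excess
dimension. One cannot ask that every limit linear series smooth: if the generic
fiber of the degeneration is Brill-Noether general, the limits of its linear
series form a set of dimension $\rho$. The question is rather which parts of
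the space of limit linear series this set must meet. Our first result answers
this in terms of the dimension of a boundary. Its precise form is Theorem
\ref{thm:main}, and the empty set has dimension $-1$.

\begin{thm}\label{thm:intro-main}
Let $X_0$ be a curve of pseudocompact type, in any characteristic. Fix a
smoothing of $X_0$, let $G$ be the associated space of limit $\fg^r_d$s, and
suppose that $\rho\geq 0$. Let $U$ be a nonempty open subset of $G$, of any
dimension, having a projective compactification $\bar U$ with
$$\dim(\bar U\smallsetminus U)<\rho.$$
Then $U$ contains a $\rho$-dimensional family of limits of linear series on the
geometric generic fiber.
\end{thm}

If $\dim U=\rho$ the hypothesis is automatic, and we recover Osserman's
smoothing statement. The theorem also applies to every complete connected
component of $G$, and more generally to every complete union of irreducible
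components which meets the remaining ones in dimension less than $\rho$. For
curves of compact type, completeness always holds. The bound on the boundary is
sharp (Remark \ref{rem:sharp}), and a single irreducible component need not
contain any limits (Example \ref{ex:planes}).

When $\rho<0$, the smoothing of the curve can no longer be prescribed. We call
a limit linear series \textbf{smoothable} if it is the limit of a linear series
in some one-parameter smoothing, whose total space may be singular.

\begin{thm}\label{thm:intro-neg}
Let $X_0$ be a curve of genus $g\geq 2$ in characteristic $0$.
\begin{itemize}
\item[(a)] If $X_0$ is of compact type and $\rho\geq -2$, then every connected
component of the space of limit $\fg^r_d$s on $X_0$ contains a smoothable
series.
\item[(b)] If $X_0$ is of pseudocompact type, $\rho\geq -1$, and $X_0$ carries
a limit $\fg^r_d$ for some chain structure and enriched structure, then $X_0$
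is a limit of smooth curves carrying a $\fg^r_d$.
\end{itemize}
\end{thm}

There is no hypothesis here on dimensions or on the generality of $X_0$. For
smaller $\rho$, Corollary \ref{cor:stratum} gives the conclusion of (a) under a
hypothesis on the locus of special curves alone. Some hypothesis is then
needed, as the following classification shows. We state it in the usual range
left by Serre duality and Clifford's theorem.

\begin{thm}\label{thm:intro-class}
In characteristic $0$, suppose that $2r<d\leq g-1$. The following are
equivalent:
\begin{itemize}
\item[(a)] every genus-$g$ curve of compact type which carries a limit
$\fg^r_d$ is a limit of smooth curves carrying a $\fg^r_d$;
\item[(b)] on every genus-$g$ curve of compact type, each connected component
of the space of limit $\fg^r_d$s contains a smoothable series;
\item[(c)] $r\leq 1$ or $\rho\geq -2$.
\end{itemize}
\end{thm}

We next describe the method. Osserman realizes $G$ as the zero locus of a
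section of a vector bundle $\sN$, on an ambient space of series with poles
along an auxiliary divisor. For a smooth curve, excess dimension is controlled
by the ampleness of the dual Picard bundle. This is the source of the
connectedness theorem of Fulton and Lazarsfeld \cite{FL}, and of Steffen's
theorem \cite{Ste} that components of $\mathcal{M}^r_{g,d}$ have codimension at
most $-\rho$; these two results are our models. On a reducible curve the
ampleness is lost. We observe that $\sN$ is nonetheless a quotient of an
iterated extension of trivial bundles, so that in characteristic $p$ it becomes
globally generated on a cover. The defining section can then be deformed
freely, and any given limit linear series becomes a limit of zeros of a
deformed section. In the spirit of dynamic intersection theory
\cite[Chapter 11]{Ful}, we compare these artificial limits with the true ones
in the Chow group of $G$. Characteristic $0$ follows by reduction modulo $p$.

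The ambient space is studied in \S\ref{sec:ambient}, and the three theorems are
proved in \S\S\ref{sec:smoothing}, \ref{sec:negative} and \ref{sec:counter}.
For negative $\rho$ the main tool is a principal ideal theorem for zero loci,
which we develop in Appendix \ref{sec:app}.

Finally, we mention two things which we do not prove. Our theorems locate
smoothable series, but do not decide whether a prescribed point of an excess
component is smoothable. Also, we do not know whether Theorem
\ref{thm:intro-neg}(b) holds for $\rho=-2$ when $X_0$ is not of compact type.

\subsection*{Conventions}

We work over an algebraically closed field $k$, with $r,d\geq 0$. Curves are
projective, connected and nodal, and the components of $X_0$ are smooth. A
smoothing is a flat proper family with smooth generic fiber over a complete
discrete valuation ring with residue field $k$. Any discrete valuation ring has
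a faithfully flat extension of this kind with the same uniformizer, so nothing
is lost in comparison with \cite{Oss14}. Enriched structures are always those
induced by regular smoothings, as in the smoothing theorem of \cite{Oss14}.
Spaces of limit linear series carry the reduced structure, and include the
crude series. Throughout, we write
$$a=r+1,\qquad b=g-d+r,\qquad\text{so that}\quad \rho=g-ab.$$

\section{Families and ambient schemes}\label{sec:ambient}

In this section we recall what we need from \cite{Oss14}, and show that the
ambient scheme used there is irreducible.

\begin{sit}\label{sit:basic}
Let $X_0$ be a genus-$g$ curve of pseudocompact type with components $Z_v$, and
let $\bar\Gamma$ be the tree obtained from its dual graph by identifying
parallel edges. Let $\tX_0$ be obtained from $X_0$ by inserting chains of
exceptional rational curves at the nodes, according to a chain structure. Let
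$\pi:\tX\to B=\Spec R$ be a smoothing of $\tX_0$ with regular total space and
generic fiber $X_\eta$, and let $t$ be a uniformizer of $R$. Fix an admissible
multidegree $w_0$ of total degree $d$, and a tuple $(w_v)_v$ of concentrated
twists of $w_0$ as in \cite[Situation 5.4]{Oss14}.
\end{sit}

Here \textbf{admissible} means that on each exceptional chain the degrees are
all $0$, except for at most one $1$. If $\sL$ has multidegree $w_0$, we write
$\sL_w$ for its twist of multidegree $w$ by a divisor supported on $\tX_0$.
There are natural maps $\sL_w\to\sL_{w'}$, given by the least effective divisor
which twists $w$ to $w'$.

Call the closures of the connected components of $\tX_0\smallsetminus Z_v$ the
\textbf{branches} at $v$. They are pairwise disjoint, and correspond to the
neighbors of $v$ in $\bar\Gamma$. The $w_v$ have the following properties.
\begin{itemize}
\item[(I)] Restriction $H^0(\tX_0,\sL_{w_v})\to H^0(Z_v,\sL_{w_v}|_{Z_v})$ is
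injective \cite[Proposition 3.3]{Oss14}.
\item[(II)] For adjacent $v,v'$, a chain of admissible multidegrees leads from
$w_v$ to $w_{v'}$, and $\sL_{w_{v'}}\cong\sL_{w_v}(-\Delta_{v,v'})$ for an
effective divisor $\Delta_{v,v'}$ supported on the branch at $v$ which contains
$Z_{v'}$. This twist changes degrees only on $Z_v$, $Z_{v'}$ and the chains
joining them.
\end{itemize}
In particular, twisting $w_v$ by $-\sum\Delta_{u,u'}$, for any set of edges
$(u,u')$ of $\bar\Gamma$ oriented away from $v$, gives an admissible
multidegree. We call these multidegrees, together with those in the chains of
(II), \textbf{relevant}. There are finitely many.

A \textbf{limit linear series} is a line bundle $\sL$ of multidegree $w_0$ on
$\tX_0$, with $a$-dimensional subspaces $V_v\subseteq H^0(\tX_0,\sL_{w_v})$,
such that
$$H^0(\tX_0,\sL_w)\to\bigoplus_v H^0(\tX_0,\sL_{w_v})/V_v$$
has kernel of dimension at least $a$ for every admissible twist $w$ of $w_0$.
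There is a quasiprojective $B$-scheme $\cG$ with generic fiber $G^r_d(X_\eta)$,
whose special fiber $G$ is the space of limit linear series
\cite[Propositions 3.8 and 3.14]{Oss14}. For a curve of compact type with no
inserted chains, $G$ is the projective space of Eisenbud-Harris limit linear
series \cite[Theorem 5.9]{Oss14}, which we denote by $G^r_d(X_0)$.

\begin{notn}\label{not:ambient}
Choose disjoint sections $P_1,\dots,P_n$ of $\pi$, with $P_i$ meeting
$Z_{v(i)}$ and at least one section through each $Z_v$. Set $D=m\sum P_i$.
We take $m$ so large that $\deg D\geq 2g+r$, and that $\sL_w(D)$ has degree
greater than that of $\omega_{\tX_0}$ on each $Z_v$, for all relevant $w$. By
duality and admissibility, $H^1(\tX_0,\sL_w(D))=0$ for these $w$.

Let $J=\Pic^{w_0}(\tX/B)$, let $\sM$ be the universal line bundle, and let $p$
be the projection to $J$. Set
$$\sE_w=p_*(\sM_w(D)),\qquad \sF_i=p_*(\sM_{w_{v(i)}}(D)|_{mP_i}).$$
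In the product over $J$ of the $\Gr(a,\sE_{w_v})$, with universal subbundles
$\sV_v$, let $Y$ be the reduced closed subscheme on which
$$\sE_w\to\sE_{w_v}/\sV_v\oplus\sE_{w_{v'}}/\sV_{v'}$$
has kernel of dimension at least $a$, for all adjacent $v,v'$ and all $w$ in
the chain from $w_v$ to $w_{v'}$. On $Y$, set
$$\sN=\bigoplus_i\sV_{v(i)}^\vee\otimes\sF_i,$$
and let $\sigma$ be the section of $\sN$ given by restriction to the $mP_i$.
\end{notn}

Suppose that $\sL\in J(R)$, and that $V$ is a space of sections of $\sL(D)$ on
the generic fiber, defined over a finite extension $R'$ of $R$. The
\textbf{limit} of $V$ in multidegree $w$ is the image of
$V\cap H^0(\tX_{R'},\sL_w(D))$ in $H^0(\tX_0,\sL_w(D))$. It has the same
dimension as $V$.

\begin{prop}[Osserman]\label{prop:oss}
\leavevmode
\begin{itemize}
\item[(a)] The generic fiber $Y_\eta$ is the Grassmann bundle over
$\Pic^d(X_\eta)$ of $a$-dimensional subspaces of $H^0(X_\eta,\sL(D))$, and
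$\cG$ is set-theoretically the zero locus of $\sigma$.
\item[(b)] Given $(\sL,(V_v)_v)\in Y(k)$, a lift of $\sL$ to $\tX$, and
adjacent $v,v'$, there is a space $V$ as above whose limits in multidegrees
$w_v$ and $w_{v'}$ are $V_v$ and $V_{v'}$.
\end{itemize}
\end{prop}

Part (a) is established in the proof of \cite[Theorem 6.1]{Oss14}. For (b), the
pair $(V_v,V_{v'})$ extends to a point of the linked Grassmannian of the chain
$(H^0(\tX,\sL_w(D)))_w$ by \cite[Proposition A.6]{Oss14}. This linked
Grassmannian is irreducible by \cite{Oss06} (see \cite[Theorem A.8]{Oss14}), so
the point is a limit from the generic fiber.

We need to lift all the $V_v$ at once. For closely related results on linked
Grassmannians of trees of lattices, see He and Zhang \cite{HZ1}.

\begin{lem}\label{lem:lift}
Given $(\sL,(V_v)_v)\in Y(k)$ and a lift of $\sL$ to $\tX$, there is a space
$V$ whose limit in multidegree $w_v$ is $V_v$ for every $v$. Consequently $Y$
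is integral and flat over $B$, and its special fiber $Y_0$ has pure dimension
$\rho+\rk\sN$.
\end{lem}

\begin{proof}
We construct $V$ for larger and larger subtrees of $\bar\Gamma$. Suppose that
$V'$ has the right limits at the vertices of a subtree $\Gamma'$, and let
$v'\notin\Gamma'$ be adjacent to $v\in\Gamma'$. Let $V''$ be given by
Proposition \ref{prop:oss}(b) for $v,v'$. Choose $R'$ over which both are
defined, with maximal ideal $\fm$, and put $E_u=H^0(\tX,\sL_{w_u}(D))\otimes
R'$. Using (II), we regard each $E_u$ as a sublattice of $E_v$.

Let $\Delta$ be the sum of the $\Delta_{u,u'}$ over the edges of $\Gamma'$,
oriented away from $v$, and put $A=H^0(\tX,\sL_{w_v}(D-\Delta))\otimes R'$.
Then $A\subseteq E_u$ for all $u\in\Gamma'$. The divisors $\Delta$ and
$\Delta'=\Delta_{v,v'}$ lie on different branches at $v$, so they are disjoint,
and
$$0\to\sO(-\Delta-\Delta')\to\sO(-\Delta)\oplus\sO(-\Delta')\to\sO\to 0$$
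is exact. Since $H^1(\sL_{w_v}(D-\Delta-\Delta'))=0$, we obtain
$E_v=A+E_{v'}$.

As $V'$ and $V''$ have the same limit at $v$, we can choose bases $(s'_j)$ of
$V'\cap E_v$ and $(s''_j)$ of $V''\cap E_v$ which agree modulo $\fm E_v$. Write
$s'_j-s''_j=x_j+y_j$ with $x_j\in\fm A$ and $y_j\in\fm E_{v'}$, and let $V$ be
spanned by the
$$s_j=s'_j-x_j=s''_j+y_j.$$
For $u\in\Gamma'$, an element of $V'\cap E_u$ has the form $\sum c_js'_j$ with
$c_j\in R'$, and it is congruent to $\sum c_js_j$ modulo $\fm E_u$. So the
limit of $V$ in multidegree $w_u$ contains $V_u$, and hence equals it. The same
argument with $V''$ applies at $v'$. This completes the induction.

Since $J$ is smooth, line bundles lift, so $Y$ is the closure of the
irreducible scheme $Y_\eta$. Finally,
$\dim Y_\eta=g+a(\deg D-b)=\rho+\rk\sN$.
\end{proof}

\begin{rem}\label{rem:intrinsic}
At each node of $\tX_0$, a local equation $xy=t$ determines a nonzero tensor
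$dx\otimes dy$ in the product of the two cotangent lines. These tensors
determine the restrictions to $\tX_0$ of the twisting bundles and of the maps
between them. Indeed, if a component $Z$ is given by $x=0$, then $\sO(Z)$ is
generated at the node by $x^{-1}=y\,t^{-1}$, and this specifies its gluing.
Therefore $G$, the reduced scheme underlying $Y_0$, and the restrictions of
$\sN$ and $\sigma$ depend on the family only through these tensors and the
points $P_i\cap\tX_0$.

The nodes of a curve can be deformed independently, so any choice of tensors
arises from a regular smoothing over $k[[t]]$. In studying the objects just
listed, we may thus assume that $R=k[[t]]$.
\end{rem}

The last ingredient is a computation on the generic fiber. Its first part is
the classical proof of the Brill-Noether existence theorem.

\begin{lem}\label{lem:chern}
Let $C$ be a smooth curve of genus $g$, and $D$ an effective divisor of degree
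$f\geq 2g+r$. Over $\Pic^d(C)$ let $\sE=p_*(\sM(D))$ and
$\sF=p_*(\sM(D)|_D)$. On $\Gr(a,\sE)$ let $\sN=\sV^\vee\otimes\sF$.
\begin{itemize}
\item[(a)] If $\rho\geq 0$, every section of $\sN$ has a zero.
\item[(b)] If $\rho\leq 0$, then $\deg c_{\dim\Gr(a,\sE)}(\sN)>0$.
\end{itemize}
\end{lem}

\begin{proof}
Normalize $\sM$ at a point of $C$. Then numerically $c(\sF)=1$ and
$c(\sE)=e^{-\theta}$, where $\deg\theta^g=g!$; see \cite[Chapter VII]{ACGH} and
\cite[Example 14.4.5]{Ful}. By the dual Cauchy identity,
$$c(\sN)\equiv c(\sV^\vee)^f=\sum_\lambda s_{\lambda'}(1^f)\,
s_\lambda(\sV^\vee).$$
Here $\lambda$ runs over partitions with at most $a$ parts, each at most $f$,
and $s_\lambda(\sV^\vee)$ is the Schur polynomial in the Chern roots. All the
coefficients are positive.

We have $\rk\sE-a=f-b$. Put $\mu_j=\lambda_j-(f-b)$ for $1\leq j\leq a$. By the
Gysin formula for Grassmann bundles \cite[Chapter 14]{Ful}, the pushforward of
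$s_\lambda(\sV^\vee)$ to $\Pic^d(C)$ is zero if $\mu_a<0$, and otherwise is
numerically
$$\det\left(\frac{1}{(\mu_i-i+j)!}\right)\theta^{|\mu|}.$$
The determinant is positive, being the number of standard tableaux of shape
$\mu$ divided by $|\mu|!$.

In (b), the terms of top degree correspond to the $\mu$ of size $g$ inside the
$a\times b$ rectangle. Such $\mu$ exist because $g\leq ab$. In (a), it suffices
to see that $c_{af}(\sN)\neq 0$. If $b\geq 0$, this class pushes forward to a
positive multiple of $\theta^{ab}$, and $ab\leq g$. If $b<0$, its restriction
to a fiber is $c_a(\sV^\vee)^f$, which is nonzero because $f\leq\rk\sE-a$.
\end{proof}

\section{A smoothing theorem}\label{sec:smoothing}

In this section we remain in Situation \ref{sit:basic}, and assume that
$\rho\geq 0$. Let $\Sigma\subseteq G$ be the special fiber of the closure of
$G^r_d(X_\eta)$ in $\cG$. Its closed points are the limits of linear series on
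the geometric generic fiber of $\pi$. We prove the following.

\begin{thm}\label{thm:main}
Let $U\subseteq G$ be a nonempty open subset, and suppose that there is an open
immersion of $U$ into a projective $k$-scheme $\bar U$ with
$\dim(\bar U\smallsetminus U)<\rho$. Then $\dim(\Sigma\cap U)\geq\rho$.
\end{thm}

For an irreducible component $T$ of $Y_0$, write $\sigma^![T]\in A_\rho(G)$ for
the localized top Chern class of $\sigma|_T$ \cite[\S 14.1]{Ful}. It depends
only on a neighborhood of $G$ in $Y_0$. We extend the notation linearly, and
use it also for other sections. The heart of the proof is the following
positivity statement.

\begin{prop}\label{prop:char-p}
Suppose that $k$ has positive characteristic.
\begin{itemize}
\item[(a)] For each $T$, a positive multiple of $\sigma^![T]$ is represented by
an effective cycle, possibly zero.
\item[(b)] For each $\ell\in G(k)$, there are positive integers $n_T$ such that
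$\sum n_T\,\sigma^![T]$ is represented by an effective cycle whose support
contains $\ell$.
\end{itemize}
\end{prop}

\begin{proof}
By Remark \ref{rem:intrinsic}, we may assume that $R=k[[t]]$. Let $q$ be a
power of the characteristic which exceeds $d+\deg D$ and the degrees of all the
$\sL_{w_v}(D)|_{Z_v}$. Consider the jet bundles
$$\sP_i=p_*(\sM_{w_{v(i)}}(D)|_{qP_i}).$$
Let $Y^\circ\subseteq Y$ be the open subset on which each
$\sV_{v(i)}\to\sP_i$ is injective on fibers. By the choice of $q$ and property
(I), it contains $Y_\eta$ and $G$. On $Y^\circ$, the bundle $\sN$ is a quotient
of $\bigoplus_i\sP_i^\vee\otimes\sF_i$.

We first pass to a cover on which this last bundle is trivial. Let $J^0$ be the
semiabelian $B$-scheme of line bundles of multidegree zero, with universal
bundle $\sM^0$. Fix $\sL_1\in J(R)$, and define
$$\mu:J^0\to J,\qquad \sL\mapsto\sL^{\otimes q}\otimes\sL_1.$$
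On each fiber over $B$ this is a translate of an isogeny, so $\mu$ is flat, and
it is finite and surjective on each fiber. Write $qP_i=\Spec R[z]/(z^q)$. Up to
a line bundle from $J^0$, the restriction of $\sM^0$ to $qP_i\times_BJ^0$ has
transition functions congruent to $1$ modulo $z$. Their $q$th powers are equal
to $1$. Moreover, line bundles from $\tX$ are trivial on $qP_i$. It follows
that $\mu^*\sP_i$ and $\mu^*\sF_i$ are direct sums of copies of one and the
same line bundle, so $\mu^*(\sP_i^\vee\otimes\sF_i)$ is trivial.

Let $Y'=Y^\circ\times_JJ^0$, and let $\sN'$ and $\sigma'$ be the pullbacks of
$\sN$ and $\sigma$. Then $\sN'$ is globally generated. By Lemma \ref{lem:lift},
$Y'$ is flat over $B$. Its generic fiber is a Grassmann bundle over an abelian
variety, so $Y'$ is integral. The map $Y'_0\to Y^\circ_0$ is finite and flat of
constant degree.

For (a), let $T'$ be the preimage of $T$ in $Y'_0$. The class
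$\sigma'^![T']$ is the intersection of an effective cycle on a globally
generated bundle with the zero section. It is therefore represented by an
effective cycle \cite[Theorem 12.1(a)]{Ful}, which we push forward to $G$.

For (b), choose a finite free $R$-module $W$ and a surjection
$W\otimes\sO_{Y'}\to\sN'$, together with an element of $W$ mapping to
$\sigma'$. We denote this element by $\sigma'$ as well, and regard $W$ as an
affine space over $B$. The incidence scheme
$$I=\{(y,\tau)\in Y'\times_BW:\tau(y)=0\}$$
is a vector bundle over $Y'$, so it is integral. The proof of Lemma
\ref{lem:chern}(a) shows that the top Chern class of $\sN$ on $Y_\eta$ is
numerically nonzero, and the same then holds on its finite cover $Y'_\eta$.
Thus $I_\eta\to W_\eta$ is surjective. Its fibers therefore have pure dimension
$\rho$ over a dense open subset $W^\circ\subseteq W_\eta$.

Let $y\in Y'(k)$ lie over $\ell$, so that $(y,\sigma'_0)\in I(k)$. Since $I$ is
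irreducible, there are a finite extension $R'$ of $R$ and a morphism
$\Spec R'\to I$ which sends the closed point to $(y,\sigma'_0)$ and the generic
point into the preimage of $W^\circ$. This gives a section $\tau$ of $\sN'$ on
$Y'_{R'}$ which agrees with $\sigma'$ on the special fiber. On the generic
fiber, its zero scheme $Z(\tau_\eta)$ has pure dimension $\rho$, and $y$ lies
in the closure of $Z(\tau_\eta)$.

The localized top Chern class of $\tau_\eta$ is the fundamental cycle of
$Z(\tau_\eta)$. Its specialization is an effective cycle whose support contains
$y$. Specialization commutes with Gysin maps \cite[\S 20.3]{Ful}, so this cycle
represents $\sigma'^![Y'_0]$. Its pushforward to $G$ is effective, contains
$\ell$ in its support, and represents a positive multiple of $\sigma^![Y_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the hypothesis on the boundary, restriction $A_\rho(\bar U)\to A_\rho(U)$ is
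an isomorphism. Taking degrees with respect to an ample line bundle on
$\bar U$, we obtain a homomorphism
$$\deg_U:A_\rho(G)\to A_\rho(U)\cong A_\rho(\bar U)\to\mathbb{Z}.$$
It is nonnegative on effective cycles, and positive on those whose support
meets $U$. We claim that the integers $\delta_T=\deg_U\sigma^![T]$ are
nonnegative, and not all zero.

In positive characteristic this follows from Proposition \ref{prop:char-p},
applied to a point of $U$. In characteristic $0$, we use that by Remark
\ref{rem:intrinsic} the claim concerns only data over $k$. Spread out $\tX_0$,
its marked points and its tensors over a finitely generated subring
$A\subseteq k$. The constructions of $Y_0$, $\sN$, $\sigma$ and $G$ make sense
over $A$, and commute with base change up to nilpotents. Enlarging $A$, we also
spread out the components $T$, the immersion $U\subseteq\bar U$ with its ample
bundle, and cycles representing the $\sigma^![T]$, together with the normal
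cones and rational equivalences which show that they do so. After localizing
$A$, the following holds at each geometric point of $\Spec A$. The $T$
specialize to the distinct irreducible components of $Y_0$, the set $U$ remains
nonempty with boundary of dimension less than $\rho$, and by generic flatness
the $\delta_T$ are unchanged. Choosing a point of positive characteristic
proves the claim.

We now return to the given family $\pi$. As $Y$ is flat over $B$, the
specialization of $\sigma^![Y_\eta]\in A_\rho(G^r_d(X_\eta))$ is
$\sigma^![Y_0]$. The latter class is thus represented by a $\rho$-cycle
supported on $\Sigma$. On the other hand, $[Y_0]=\sum m_T[T]$ with all $m_T>0$,
so $\deg_U\sigma^![Y_0]=\sum m_T\delta_T>0$. Hence some component of this cycle
meets $U$.
\end{proof}

\begin{cor}\label{cor:main}
In Situation \ref{sit:basic}, suppose that $\rho\geq 0$.
\begin{itemize}
\item[(a)] {\rm(Osserman)} If $G$ has dimension $\rho$ at $\ell$, then
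$\ell\in\Sigma$.
\item[(b)] Let $K$ be a nonempty complete union of irreducible components of
$G$, meeting the union of the other components in dimension less than $\rho$.
Then $\dim(\Sigma\cap K)\geq\rho$.
\item[(c)] If $X_0$ is of compact type, then every connected component of $G$
meets $\Sigma$. If moreover $\rho\geq 1$, then $G$ is connected.
\end{itemize}
\end{cor}

\begin{proof}
In (a), every sufficiently small neighborhood of $\ell$ has dimension $\rho$,
and so meets $\Sigma$ by the theorem. Since $\Sigma$ is closed, it contains
$\ell$. In (b), take $U$ to be the complement of the other components, and
$\bar U=K$. The first part of (c) is a special case of (b). If $\rho\geq 1$,
then $G^r_d(X_\eta)$ is connected by \cite{FL}. Its closure is proper over the
complete ring $R$, so $\Sigma$ is connected, and hence so is $G$.
\end{proof}

For general chains of elliptic curves, connectedness of spaces of limit linear
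series was studied by different means in \cite{Oss17}. We conclude this section
by showing that two natural strengthenings of the theorem are false.

\begin{rem}\label{rem:sharp}
One cannot allow the boundary to have dimension $\rho$. Indeed, suppose that
$X_0$ is of compact type, $\dim G>\rho$, and $X_\eta$ is Brill-Noether general.
Then $U=G\smallsetminus\Sigma$ is nonempty, and its complement in the
projective scheme $G$ has dimension $\rho$.
\end{rem}

\begin{ex}\label{ex:planes}
An irreducible component of $G$ need not meet $\Sigma$. Let $X_0$ consist of a
hyperelliptic curve $C$ of genus $4$, with rational tails attached at three
non-Weierstrass points $Q_1,Q_2,Q_3$. Take $r=1$ and $d=3$, so that $\rho=0$.
Every $\fg^1_3$ on $C$ has the form $\fg^1_2+x$. If $x\neq Q_i$, the series on
the $i$th tail must have vanishing sequence $(2,3)$ at the node, and is unique.
If $x=Q_i$, it needs only a base point there, and moves in a projective plane.
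Thus $G$ is a copy of $C$ with three disjoint planes attached. If $X_\eta$ is
not hyperelliptic, then $\Sigma$ has at most two points, and so misses one of
the planes.
\end{ex}

\section{The case of negative Brill-Noether number}\label{sec:negative}

We now suppose that $\rho<0$ and $g\geq 2$, and let the curve vary in a versal
family. Over such a base we do not have the twisting bundles of
\S\ref{sec:ambient}, so we record a linear series by its jets at the marked
points instead.

\begin{sit}\label{sit:versal}
Let $X_0$ be of pseudocompact type, with distinct smooth points
$P_1,\dots,P_n$, at least three on each component. Let $(S,0)$ be an
irreducible affine \'etale chart of $\overline{\mathcal{M}}_{g,n}$ at this
pointed curve, with universal curve $X\to S$. Let $S^\circ\subseteq S$ be the
locus of smooth fibers. Shrinking $S$, we assume that the cotangent line
bundles at the $P_i$ are trivial, that each component of each fiber contains
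some $P_i$, and that all fibers are of compact type if $X_0$ is. Let
$D=m\sum P_i$ with $m$ large, and fix $q>d+\deg D$.
\end{sit}

\begin{notn}
In this section we reuse the letters of Notation \ref{not:ambient} for
analogous objects. If $X_0$ is of compact type, let $J\to S$ be the relative
Picard scheme for the multidegree of $\sO(dP_1)$, with universal bundle $\sM$.
Otherwise, let $J$ be the $g$-fold fiber power of $X$ over $S$, and let
$\sM=\sO(x_1+\dots+x_g+(d-g)P_1)$. In both cases $J$ is integral and proper
over $S$, and $\sM$ is a line bundle on $X^{\mathrm{sm}}\times_SJ$. Over
$S^\circ$, the induced map from $J$ to $\Pic^d$ is surjective and generically
finite. Set
$$\sP_i=p_*(\sM(D)|_{qP_i}),\qquad\sF_i=p_*(\sM(D)|_{mP_i}).$$

Over $S^\circ$, taking jets embeds $\Gr(a,p_*(\sM(D)))$ in the product over $J$
of the $\Gr(a,\sP_i)$. Let $Y$ be its closure, with universal subbundles
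$\sV_i\subseteq\sP_i$. Let $\cZ\subseteq Y$ be the zero locus of the natural
section of $\sN=\bigoplus_i\sV_i^\vee\otimes\sF_i$.
\end{notn}

Over $S^\circ$, the scheme $\cZ$ is the pullback to $J$ of the relative space
of $\fg^r_d$s. To describe its other fibers, consider a smoothing of a nodal
curve, a linear series on its generic fiber, and a component $C$ of its special
fiber. Remove the nodes and the other components from the total space. The line
bundle then extends uniquely up to isomorphism. The limit of the series is a
space of sections of the same dimension on $C$ minus the nodes, which we call
the \textbf{aspect} on $C$. The number of zeros of a nonzero element of the
aspect is at most the degree of the series. For any extension of the line
bundle over a whole model, the limit of the series restricts into the aspect.

Every closed point $y$ of $Y$ is the center of a $k[[t]]$-point whose generic
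point lies over $S^\circ$, and so gives a series $(\sL(D),V)$ on the generic
fiber of a smoothing. By the choice of $q$, the aspect of $V$ on the component
containing $P_i$ injects into the fiber of $\sP_i$. Its image is therefore the
fiber of $\sV_i$ at $y$. We conclude that
\begin{equation}\label{eq:criterion}
y\in\cZ\iff\text{the aspects of $V$ vanish along $D$.}
\end{equation}

If $X_0$ is of compact type, multiplying by the canonical section of $\sO(D)$
and taking jets defines an injective morphism $\iota$ from $G^r_d(X_0)$ to the
product of the $\Gr(a,\sP_i)$.

\begin{lem}\label{lem:fibers}
\leavevmode
\begin{itemize}
\item[(a)] If $x\in S(k)$, the curve $X_x$ is of compact type, and
$\cZ_x\neq\emptyset$, then $X_x$ carries a limit $\fg^r_d$.
\item[(b)] If $X_0$ carries a limit $\fg^r_d$ for some chain structure and
enriched structure, then $\cZ_0\neq\emptyset$ for $m$ large.
\item[(c)] If $X_0$ is of compact type, then for $m$ large, $\iota$ is a
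homeomorphism from $G^r_d(X_0)$ onto $\cZ_0$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), represent $y\in\cZ_x$ by a series $(\sL(D),V)$ as above. Resolve the
total space, obtaining a special fiber $X'$ of compact type, and extend $\sL$.
For each twist $\sL_w$, let $V_w\subseteq H^0(X',\sL_w(D))$ be the limit of
$V$. By \eqref{eq:criterion} it vanishes along $D$, so
$V_w\subseteq H^0(X',\sL_w)$. The $V_w$ have dimension $a$ and map into one
another under the twisting maps. They therefore define a limit $\fg^r_d$ on
$X'$. The Eisenbud-Harris inequalities compose along exceptional chains, so
omitting these chains leaves a limit $\fg^r_d$ on $X_x$, say $\ell$. If $x=0$,
then $y=\iota(\ell)$ by construction.

For (b), let $\ell$ be the given series. By Remark \ref{rem:intrinsic}, its
enriched structure is induced by a regular smoothing over $k[[t]]$, and we
extend the $P_i$ to sections. Contracting the exceptional chains gives a family
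pulled back from $S$. By Proposition \ref{prop:oss}(a) and Lemma
\ref{lem:lift}, there is a series $(\sL(D),V)$ on the geometric generic fiber
whose limits are the spaces $V_v$ of $\ell$. By property (I), the aspects of
$V$ are the restrictions of the $V_v$, so they vanish along $D$. After a finite
extension, $(\sL(D),V)$ comes from a point of $Y$. This point specializes by
properness, and its specialization lies in $\cZ_0$ by \eqref{eq:criterion}.

In the situation of (c), this specialization is $\iota(\ell)$. Together with
the first paragraph, this shows that $\iota$ is a bijection onto $\cZ_0$. It is
a homeomorphism because $G^r_d(X_0)$ is proper.
\end{proof}

The following extends Steffen's theorem \cite{Ste} to our setting.

\begin{prop}\label{prop:codim}
Every connected component of $\cZ_0$ meets an irreducible component of $\cZ$
whose image in $S$ has codimension at most $-\rho$.
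\end{prop}

\begin{proof}
Filter $\sP_i$ and $\sF_i$ by order of vanishing. Since the cotangent line at
$P_i$ is trivial, all the graded pieces are isomorphic to $\sM|_{P_i}$. Thus
$\sP_i^\vee\otimes\sF_i$ is an iterated extension of trivial bundles, and $\sN$
is a quotient of the direct sum of these. The generic fiber of $Y\to S$ has
dimension $\rk\sN+\rho$, and on it the Chern class of $\sN$ of top dimension
has positive degree by Lemma \ref{lem:chern}(b). So Theorem \ref{thm:app}
applies with $c=-\rho$.

A connected component of $\cZ_0$ is a point of the Stein factorization
$\cZ^\flat$ of $\cZ\to S$. Choose an irreducible component of $\cZ^\flat$
through this point, and an irreducible component of $\cZ$ mapping onto it.
\end{proof}

Suppose that $X_0$ is of compact type and $K$ is a connected component of
$G^r_d(X_0)$. Let $\cZ'$ be a component of $\cZ$ given by the proposition for
$\iota(K)$. If the image of $\cZ'$ meets $S^\circ$, we can choose a
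$k[[t]]$-point of $\cZ'$ centered on $\iota(K)$ with generic point over
$S^\circ$. Then $K$ contains a smoothable series. The remaining task is thus to
keep the image of $\cZ'$ from lying in the boundary.

\begin{cor}\label{cor:stratum}
Let $X_0$ be of compact type, in any characteristic, and let $\rho<0$. Suppose
that among the curves near $X_0$ of the same topological type, those carrying a
limit $\fg^r_d$ have codimension at least $-\rho$. Then every connected
component of $G^r_d(X_0)$ contains a smoothable series.
\end{cor}

\begin{proof}
Let $T\ni 0$ be the image of $\cZ'$. The stratum of $X_0$ in $S$ is cut out by
the parameters $t_1,\dots,t_\delta$ of its nodes. If $T$ were contained in the
boundary, one of the $t_j$ would vanish on a branch of $T$ at $0$. This branch
would meet the stratum in dimension at least $\dim S+\rho-(\delta-1)$, that is,
in codimension at most $-\rho-1$ in the stratum. This contradicts the
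hypothesis, by Lemma \ref{lem:fibers}(a).
\end{proof}

For a $\fg^r_d$ on a smooth pointed curve of genus $h$, the \textbf{adjusted}
Brill-Noether number is $\rho(h,r,d)$ minus the total ramification weight at
the marked points. For a limit $\fg^r_d$ on a curve of compact type, the
adjusted numbers of the components, marked at the nodes, have sum at most
$\rho$. We use two theorems of Eisenbud and Harris, valid in characteristic
$0$.
\begin{itemize}
\item[(EH1)] On a general curve with general marked points, every linear series
has nonnegative adjusted number \cite[Theorem 4.5]{EH86}.
\item[(EH2)] The locus in $\mathcal{M}_{h,1}$ of pointed curves having a
$\fg^r_d$ of adjusted number at most $-2$ has codimension at least $2$
\cite{EH89}; the statement is recalled in this form in the introduction of
\cite{FT}.
\end{itemize}
For $h\leq 1$ and one marked point, the adjusted number is never negative.

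\begin{proof}[Proof of Theorem \ref{thm:intro-neg}]
For $\rho\geq 0$, part (a) is Corollary \ref{cor:main}(c), and (b) holds
because every smooth curve has a $\fg^r_d$. So assume that $\rho<0$.

For (a), let $T$ be the image of $\cZ'$, which has codimension at most
$-\rho\leq 2$. All curves in $T$ carry a limit $\fg^r_d$. Suppose that the
general one has $\delta\geq 1$ nodes. By (EH1) it is not general in its
stratum, so $T$ has codimension at least $\delta+1$. This forces $\rho=-2$ and
$\delta=1$, with $T$ a divisor in a boundary divisor. Now on a two-component
curve with a limit $\fg^r_d$, either one component has adjusted number at most
$-2$, or both have adjusted number $-1$. The first occurs in codimension at
least $2$ by (EH2). So does the second, by (EH1), since the two pointed
components vary independently. This contradiction shows that $T$ meets
$S^\circ$.

For (b), we have $\rho=-1$. By Lemma \ref{lem:fibers}(b) and Proposition
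\ref{prop:codim}, the image of $\cZ$ contains an irreducible closed set
$T\ni 0$ of codimension at most $1$. It suffices to show that $T$ is not a
boundary divisor. Divisors of reducible curves are excluded by Lemma
\ref{lem:fibers}(a) and (EH1).

It remains to exclude that $\cZ_x\neq\emptyset$ when $X_x$ is obtained from a
general curve $C$ of genus $g-1$ by identifying general points $Q,Q'$.
Represent a point of $\cZ_x$ by a series $(\sL(D),V)$. After a base change and
resolution, the special fiber consists of $C$ and a chain of rational curves
from $Q$ to $Q'$. Extend $\sL$ with admissible multidegree, as in
\cite[Corollary 3.15]{Oss14}. A section vanishing on $C$ then vanishes on the
chain, so the limit of $V$ injects into the sections on $C$. It vanishes along
$D$ by \eqref{eq:criterion}.

If $\sL$ has degree $1$ on the chain, we obtain a $\fg^r_{d-1}$ on $C$. This is
impossible, as $\rho(g-1,r,d-1)=-2$. So $\sL$ is trivial on the chain, and we
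obtain a $\fg^r_d$ on $C$ with $r$ independent sections vanishing on $Q+Q'$.
The existence of such a series is a closed condition on $(Q,Q')$, so it holds
also for $Q'=Q$ a general point. The resulting series has ramification weight
at least $r$ at $Q$. Its adjusted number is at most $\rho(g-1,r,d)-r=-1$,
contradicting (EH1).
\end{proof}

\section{Curves which are not limits}\label{sec:counter}

In this section $k$ has characteristic $0$. We complete the proof of Theorem
\ref{thm:intro-class} by establishing the following.

\begin{thm}\label{thm:counter}
Suppose that $r\geq 2$, $2r<d\leq g-1$ and $\rho\leq -3$. Then there is a
stable genus-$g$ curve of compact type which carries a limit $\fg^r_d$, but is
not a limit of smooth curves carrying a $\fg^r_d$.
\end{thm}

Put $c=d-2r$, so that $g=a+b-1+c$. The hypotheses become
\begin{equation}\label{eq:range}
3\leq a\leq b,\qquad 1\leq c\leq(a-1)(b-1)-3.
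\end{equation}
We first dispose of small $c$.

\begin{proof}[Proof of Theorem \ref{thm:counter} when $c\leq a-3$]
Here $d\leq 3r-2$. On a smooth curve of genus $g$, the map given by a
$\fg^r_d$ has degree at most $2$ onto its image, since the image has degree at
least $r$. If it were birational, Castelnuovo's bound would give
$$g\leq\sum_{j\geq 1}\max(0,d-1-j(r-1))=2d-3r+1<d,$$
which is false. So every such curve has a nontrivial involution.

Let $C$ be a hyperelliptic curve of genus $g-c$, and $Q\in C$ a point fixed by
no nontrivial automorphism. Form $X_0$ by attaching at $Q$ a smooth curve $C'$
of genus $c$. The series $r\fg^1_2+cQ$ on $C$, together with any $\fg^r_d$
contained in $|(c+r)Q|+rQ$ on $C'$, is a limit $\fg^r_d$.

An involution of the generic fiber of a smoothing of $X_0$ extends to the
stable model. As $g-c>c$, it preserves $C$ and $Q$, so it is the identity on
$C$. At a general point of $C$, it then acts unipotently on the tangent space
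of the total space. Being of finite order in characteristic $0$, it must be
trivial. So the geometric generic fiber has no $\fg^r_d$.
\end{proof}

For the other cases we use chains of elliptic curves. The bookkeeping by
partitions follows Pflueger \cite{Pfl}, and the final obstruction is a variant
of the one in the nonsmoothable net of Eisenbud and Harris
\cite[\S 3]{EH86}. Our task is to choose the chain so that the obstruction
applies to every limit linear series on it.

\begin{notn}
Let $X_0=E_1\cup\dots\cup E_g$ be a chain of elliptic curves, with distinct
points $Q_{i-1},Q_i\in E_i$, of which $Q_1,\dots,Q_{g-1}$ are the nodes. Given
a limit $\fg^r_d$ with aspects $(\sL^i,V^i)$, let
$\alpha^i_0<\dots<\alpha^i_r$ and $\beta^i_0>\dots>\beta^i_r$ be the vanishing
orders of $V^i$ at $Q_{i-1}$ and $Q_i$. Put $\alpha^{g+1}_j=d-\beta^g_j$.
\end{notn}

For each $j$, some nonzero section in $V^i$ vanishes on
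$\alpha^i_jQ_{i-1}+\beta^i_jQ_i$. Hence
$\alpha^{i+1}_j\geq d-\beta^i_j\geq\alpha^i_j$. Say that $j$ is
\textbf{stationary} at $i$ if $\alpha^{i+1}_j=\alpha^i_j$. In this case,
\begin{equation}\label{eq:stationary}
\sL^i\cong\sO(\alpha^i_jQ_{i-1}+(d-\alpha^i_j)Q_i).
\end{equation}
If $j$ and $j'$ are both stationary at $i$, then
$(\alpha^i_j-\alpha^i_{j'})(Q_i-Q_{i-1})\sim 0$. In particular $\alpha^i_j$ and
$\alpha^i_{j'}$ are not consecutive integers.

\begin{lem}\label{lem:staircase}
For a limit linear series of any rank and degree on $X_0$, we have
$\alpha^{i+1}_j\geq\min(2j,i+j)$.
\end{lem}

\begin{proof}
We use induction on $i$, the case $i=0$ being clear. For $j<i$ the bound
follows from $\alpha^{i+1}_j\geq\alpha^i_j$. For $j\geq i\geq 1$, we know that
$\alpha^i_j\geq i+j-1$ and $\alpha^i_{j-1}\geq i+j-2$. If
$\alpha^{i+1}_j<i+j$, then both are equalities and both indices are stationary
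at $i$, which is impossible.
\end{proof}

Consider the rectangle of boxes $(j,x)$ with $0\leq j\leq r$ and
$1\leq x\leq b$. For $1\leq e\leq a+b-1$, its $e$th \textbf{antidiagonal}
consists of the boxes with $j+x=e$. It has $n_e=\min(e,a,a+b-e)$ boxes.

\begin{lem}\label{lem:subset}
If \eqref{eq:range} holds and $c\geq a-2$, there is a set
$A\subseteq\{4,\dots,a+b-1\}$ with $\sum_{e\in A}(n_e-1)=c$ and
$\min A\leq b+1$.
\end{lem}

\begin{proof}
If $c=a-2$, take $A=\{b+1\}$. Otherwise $c\geq a-1$, and \eqref{eq:range}
forces $b\geq 4$. Put $b$ into $A$, which contributes $a-1$. The numbers
$n_e-1$ for the other $e\geq 4$ include $1,\dots,a-2$, and are all at most
$a-1$. So every integer between $0$ and their total is a subsum. This suffices,
since $\sum_{e\geq 4}(n_e-1)=(a-1)(b-1)-3\geq c$.
\end{proof}

\begin{sit}\label{sit:chain}
Fix $A$ as in Lemma \ref{lem:subset}, and put $h=\min A-1$, so that
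$3\leq h\leq b$. Fill the rectangle one antidiagonal after another. Use a
single step for an antidiagonal not in $A$, and one step for each box of an
antidiagonal in $A$. There are $a+b-1+c=g$ steps. Let $\bar\lambda^i$ be the
partition filled after step $i$. Choose the chain $X_0$ so that $Q_i-Q_{i-1}$
has order $2$ at steps of the first kind, and infinite order at steps of the
second kind.
\end{sit}

\begin{lem}\label{lem:exists}
This curve carries a limit $\fg^r_d$.
\end{lem}

\begin{proof}
Put $\gamma^{i+1}_j=i+j-\bar\lambda^i_j$. These numbers increase strictly with
$j$, and increase weakly with $i$ from $j$ to $d-r+j$. It suffices to find on
each $E_i$ a $\fg^r_d$ with vanishing orders at least $\gamma^i_j$ at $Q_{i-1}$
and at least $d-\gamma^{i+1}_j$ at $Q_i$.

Let $\sL^i=\sO(\gamma^i_jQ_{i-1}+(d-\gamma^i_j)Q_i)$, where $j$ is a row which
grows at step $i$. If several rows grow, their $\gamma^i_j$ have the same
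parity, so $\sL^i$ is well defined. For each growing row, take the section with
the indicated divisor. For each maximal run $j_1,\dots,j_2$ of rows of equal
length which do not grow, take the space
$$H^0\left(E_i,\sL^i(-\gamma^i_{j_1}Q_{i-1}-(d-\gamma^i_{j_2}-1)Q_i)\right).$$
By Riemann-Roch, it has dimension $j_2-j_1+1$ and the vanishing required for
these rows. Its orders at $Q_{i-1}$ lie between $\gamma^i_{j_1}$ and
$\gamma^i_{j_2}+1$. The next row, if any, is shorter, so
$\gamma^i_{j_2+1}\geq\gamma^i_{j_2}+2$. The chosen spaces thus have disjoint
sets of orders at $Q_{i-1}$, and their direct sum is the desired series.
\end{proof}

\begin{lem}\label{lem:forced}
In Situation \ref{sit:chain}, every limit $\fg^r_d$ on $X_0$ satisfies
$$\alpha^{h+1}_j=2j\quad\text{and}\quad\beta^{h+1}_j\geq d-2j-1
\qquad\text{for } j=0,1,2,$$
and $\sL^{h+1}\cong\sO(2uQ_h+(d-2u)Q_{h+1})$ for some integer $u$.
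\end{lem}

\begin{proof}
For $0\leq i\leq g$, put
$$\mu^i_j=i+j-\alpha^{i+1}_j,\qquad
\lambda^i_j=\max\left(0,\min(b,\mu^i_j,\mu^{i+1}_j,\dots,\mu^g_j)\right).$$
We have $\mu^0_j\leq 0$, and $\mu^g_j\geq b$ because $\beta^g_j\geq r-j$. So
the $\lambda^i$ form an increasing sequence of partitions, from the empty one
to the rectangle. Moreover $\mu^i_j\leq\mu^{i-1}_j+1$, with equality exactly
when $j$ is stationary at $i$. It follows that if row $j$ grows at step $i$,
then $j$ is stationary at $i$ and
\begin{equation}\label{eq:grow}
\lambda^i_j=\mu^i_j=\mu^{i-1}_j+1=\lambda^{i-1}_j+1.
\end{equation}

The boxes added at a single step thus lie in distinct rows. They also lie in
distinct columns, since otherwise two adjacent rows of equal length would grow,
giving stationary indices with consecutive orders. By induction, $\lambda^i$ is
contained in the first $i$ antidiagonals. If $Q_i-Q_{i-1}$ has infinite order,
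at most one box is added at step $i$. In general, if $\nu$ boxes are added,
then because their rows and columns are distinct,
\begin{equation}\label{eq:corners}
\nu\leq a,\qquad|\lambda^{i-1}|\geq\binom{\nu}{2},\qquad
ab-|\lambda^i|\geq\binom{\nu}{2}.
\end{equation}

We claim that $|\lambda^i|\geq|\bar\lambda^i|$ for all $i$. This holds for
$i=g$. Suppose that it holds for $i$ and fails for $i-1$. Then step $i$ adds
more boxes to $\lambda$ than to $\bar\lambda$. So it corresponds to a whole
antidiagonal $e$, and $\nu>n_e$. There are three possibilities:
\begin{itemize}
\item $n_e=a$;
\item $n_e=e$, and then $|\lambda^{i-1}|<|\bar\lambda^{i-1}|=\binom{n_e}{2}$;
\item $n_e=a+b-e$, and then
$ab-|\lambda^i|\leq ab-|\bar\lambda^i|=\binom{n_e}{2}$.
\end{itemize}
Each contradicts \eqref{eq:corners}, and the claim follows.

For $i\leq h$, we conclude that $\lambda^i$ is the union of the first $i$
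antidiagonals. Since $3\leq h\leq b$, each of the rows $j=0,1,2$ grows at step
$h$, to length $h-j$. By \eqref{eq:grow}, $\alpha^{h+1}_j=2j$. As
$\lambda^h_j>0$, we also have $\mu^{h+1}_j\geq h-j$. This says that
$\alpha^{h+2}_j\leq 2j+1$, and gives the bound on $\beta^{h+1}_j$.

Finally, by the claim some row $u$ grows at step $h+1$. The new box lies on the
antidiagonal $h+1$, so $\lambda^h_u=h-u$. Then $\alpha^{h+1}_u=2u$ by
\eqref{eq:grow}, and \eqref{eq:stationary} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter} when $c\geq a-2$]
Let $X_0$ be as in Situation \ref{sit:chain}. It carries a limit $\fg^r_d$ by
Lemma \ref{lem:exists}. Suppose that $(\sL,V)$ is a $\fg^r_d$ on the generic
fiber of a smoothing of $X_0$, and apply Lemma \ref{lem:forced} to its limit.
For $j=0,1,2$, the aspect on $E_{h+1}$ contains a section $s_j$ with divisor
$$2jQ_h+(d-2j-1)Q_{h+1}+R_j$$
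for some point $R_j$. In the group law with origin $Q_h$, we have
$R_j=(2j+1-2u)Q_{h+1}$. Since $Q_{h+1}$ has infinite order, the $R_j$ are
distinct and of infinite order.

The function $\phi=s_0s_2/s_1^2$ has divisor $R_0+R_2-2R_1$, so it has degree
$2$ and is regular at the origin $Q_h$. The two zeros of $\phi-\phi(Q_h)$ have
sum $2R_1\neq 0$ in the group law, so the zero at $Q_h$ is simple. Hence
$$s_0^2,\qquad s_0s_1,\qquad s_1^2,\qquad s_0s_2-\phi(Q_h)s_1^2$$
vanish at $Q_h$ to orders $0,2,4,5$.

These sections belong to the aspect on $E_{h+1}$ of the complete series
$|\sL^{\otimes 2}|$. The limit of that series therefore has
$\alpha^{h+1}_3\leq 5$. But $h\geq 3$, so Lemma \ref{lem:staircase} gives
$\alpha^{h+1}_3\geq 6$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro-class}]
Clearly (b) implies (a), and (a) implies (c) by Theorem \ref{thm:counter}. If
$\rho\geq -2$, which includes the case $r=0$, then (b) is Theorem
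\ref{thm:intro-neg}(a). The remaining case $r=1$ is classical \cite{HM,EH86}.
It also follows from Corollary \ref{cor:stratum}: counting branch points and
base points shows that the pointed curves with a pencil of adjusted number
$-e<0$ have codimension at least $e$ in moduli.
\end{proof}

\appendix
\section{Zero loci and unipotent bundles}\label{sec:app}

This appendix contains the principal ideal theorem used in
\S\ref{sec:negative}. It is analogous to that of Steffen \cite{Ste}, but
assumes no ampleness. The only strict positivity required is the nonvanishing
of one Chern number on the generic fiber.

\begin{defn}
A vector bundle is \textbf{unipotent} if it has a filtration by subbundles with
trivial graded pieces.
\end{defn}

\begin{thm}\label{thm:app}
Let $Y\to S$ be a proper surjective morphism of integral $k$-varieties, with
$S$ affine and generic fiber $Y_\eta$ of dimension $n$. Let $\sN$ be a vector
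bundle of rank $n+c$ on $Y$ which is a quotient of a unipotent bundle, and
suppose that $\deg c_n(\sN|_{Y_\eta})\neq 0$. Let $Z$ be the zero scheme of a
section $\sigma$ of $\sN$, with Stein factorization $Z\to Z^\flat\to S$. Then
every irreducible component of $Z^\flat$ has dimension at least $\dim S-c$.
\end{thm}

We use the well-known fact that in positive characteristic, classes in $H^1$ of
the structure sheaf are killed by finite covers; compare Huneke and Lyubeznik
\cite{HL}.

\begin{lem}\label{lem:kill}
If $k$ has characteristic $p>0$, then any unipotent bundle on $Y$ becomes
trivial after pullback along a finite surjection $Y'\to Y$ with $Y'$ integral.
\end{lem}

\begin{proof}
By induction on the rank, it is enough to kill a single class
$\xi\in H^1(Y,\sO_Y)$. This group is a finitely generated $\sO(S)$-module, so
the Frobenius iterates of $\xi$ satisfy a relation
$F^e\xi=\sum_{i<e}f_iF^i\xi$ with $f_i\in\sO(S)$. The additive polynomial
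$x^{p^e}-\sum f_ix^{p^i}$ defines a finite flat surjective endomorphism of
$\mathbb{G}_a$ over $S$ which annihilates $\xi$. So $\xi$ is induced by a
torsor under its kernel. This torsor is finite and flat over $Y$, and $\xi$
vanishes on it. We take for $Y'$ one of its irreducible components, with the
reduced structure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}]
Suppose first that $k$ has positive characteristic. Replacing $Y$ by a finite
integral cover preserves the hypotheses, and replaces $Z^\flat$ by a scheme
which is finite and surjective over it. By Lemma \ref{lem:kill}, we may thus
assume that $\sN$ is generated by a finite-dimensional $k$-vector space $W$
with an element mapping to $\sigma$. We may also assume that the kernel $\sK$
of $W\otimes\sO_Y\to\sN$ is nonzero.

Let $I\subseteq Y\times W$ be the total space of $\sK$. It is integral of
dimension $\dim S+\dim W-c$, and proper over $S\times W$. On the bundle of
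lines in $\sK|_{Y_\eta}$, the top self-intersection of $\sO(1)$ is the Segre
number
$$\deg s_n(\sK|_{Y_\eta})=\deg c_n(\sN|_{Y_\eta})\neq 0.$$
Since $\sO(1)$ is pulled back from the projective space of $W$, the map
$I\to S\times W$ is generically finite onto its image. Its Stein factorization
$I^\flat$ is therefore integral of dimension $\dim S+\dim W-c$.

The fiber $I^\flat_\sigma$ over $\sigma\in W$ is cut out by $\dim W$ equations,
so its components have dimension at least $\dim S-c$. The natural map
$Z^\flat\to I^\flat_\sigma$ is finite. It is also bijective, since the closed
points on both sides are the connected components of the closed fibers of
$Z\to S$. This proves the theorem in positive characteristic.

In characteristic $0$, spread out all the data, including $Z\to Z^\flat$ and
the irreducible components of $Z^\flat$, over a finitely generated subring of
$k$. After localizing this ring, the following holds at each of its geometric
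points. The hypotheses of the theorem are satisfied, and the components of
$Z^\flat$ specialize to components of the same dimensions. Moreover
$Z\to Z^\flat$ remains surjective with connected fibers, so the specialization
of $Z^\flat$ is homeomorphic to the Stein factorization of the specialization
of $Z$. We conclude by choosing a point of positive characteristic.
\end{proof}

\end{document}
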